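\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}

\begin{document}

\title[Additivity rates of random quantum channels]
{An elementary proof of the additivity rate bound for random quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fukuda and Nechita \cite{fn} bounded from below the additivity rates of random
quantum channels, using Weingarten calculus, free probability and strong
asymptotic freeness. We prove their theorem, with the same constants, without
any of these tools. The sharp bound on the partially transposed Choi matrix is
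obtained from Gaussian integration by parts on polynomials of low degree, in the
manner of \cite{bknpw}, followed by the triangle inequality. With the help of two
classical facts about limiting distributions, we also recover the strong
convergence of this matrix and the PPT threshold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about how far the tensor powers of a random quantum channel can
deviate from additivity. In the subsections below we state the theorem, describe
the earlier proofs and the present one, and mention some further consequences.

\subsection{Additivity rates}

The $p$-R\'enyi entropy of a quantum state is
$H_p(\rho)=(1-p)^{-1}\log\Tr\rho^p$, extended by continuity to $p=0,1$. For a
channel $L$, let $H_p^{\min}(L)$ be the least entropy of an output state. This
quantity is not additive under tensor products: see Hayden and Winter \cite{hw}
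for $p>1$, Hastings \cite{has} for $p=1$, and Leung, Lovitz, Nechita and Wu
\cite{llnw} for all $p>0$. Montanaro \cite{mon} showed that the failure is
limited for random channels. To quantify this, Fukuda and Nechita \cite{fn}
introduced the \emph{additivity rate}
\begin{equation}
\alpha_p(L)=\max\Big\{a\in[0,1]\,:\,
\tfrac1r H_p^{\min}(L^{\otimes r})\ge a\,H_p^{\min}(L)
\text{ for all } r\ge1\Big\}.
\end{equation}

Their model is as follows. Fix $k\ge2$ and $t\in(0,1)$, let $d=d_n\sim tnk$, and
let $V_n:\C^d\to\C^n\otimes\C^k$ be a Haar-distributed isometry. The random
channel and its complement are
\begin{equation}\label{eq:model}
L_n(X)=[\Tr_n\otimes\id_k](V_nXV_n^*),\qquad
L_n^C(X)=[\id_n\otimes\Tr_k](V_nXV_n^*).
\end{equation}
Put
\begin{equation}
\varphi^\pm(s,t)=\big(\sqrt{s(1-t)}\pm\sqrt{t(1-s)}\big)^2 .
\end{equation}
For $t<(k-1)/(2k)$, let $y=\varphi^+(1/k,t)$ and define
\begin{gather}
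B_{k,t}=\frac{1-2t}{k}+2\sqrt{\Big(1-\frac1{k^2}\Big)t(1-t)},\label{eq:B}\\
h_{p,k,t}=H_p\Big(y,\frac{1-y}{k-1},\dots,\frac{1-y}{k-1}\Big),\qquad
\alpha^\Gamma_{p,k,t}=\frac{-\log B_{k,t}}{h_{p,k,t}} .
\end{gather}
For $t\ge(k-1)/(2k)$, set $B_{k,t}=1$ and $\alpha^\Gamma_{p,k,t}=0$. We prove the
main theorem of \cite{fn}, which is stated informally there as Theorem 1.1, and
precisely as Theorem 8.4 and Corollary 8.5.

\begin{theorem}[Fukuda--Nechita]\label{thm:main}
Almost surely, for every $p\in[0,2]$,
\begin{equation}\label{eq:main}
\liminf_{n\to\infty}\alpha_p(L_n)\ge\alpha^\Gamma_{p,k,t},
\end{equation}
and the same is true for $L_n^C$. As $k\to\infty$ with $p$ fixed, the constants
behave as follows.
\begin{enumerate}
\item If $t\in(0,1/2)$ is fixed, then $\alpha^\Gamma_{p,k,t}\to0$ for $p\le1$,
and for $p>1$
\[
\alpha^\Gamma_{p,k,t}\to
\frac{p-1}{2p}\left[1+\frac{2\log2+\log(1-t)}{\log t}\right].
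\]
\item If $t\asymp k^{-\tau}$ with $\tau>0$, then (reading $1/0=\infty$)
\[
\alpha^\Gamma_{p,k,t}\to
\begin{cases}
(p-1)/(2p)&\text{if }\tau\le1-1/p,\\
\tau/2&\text{if }1-1/p\le\tau\le2,\\
1&\text{if }\tau\ge2 .
\end{cases}
\]
\end{enumerate}
\end{theorem}

\subsection{Earlier proofs and the present method}

The difficult part of the theorem is the estimate
\begin{equation}\label{eq:goal}
\limsup_{n\to\infty}\|C_{L_n}^\Gamma\|\le B_{k,t}
\end{equation}
for the partially transposed Choi matrix. Fukuda and Nechita compute the moments
of this matrix by Weingarten calculus and identify the limit law through free
cumulants. They then exclude outlying eigenvalues using the strong convergence
theorems of Collins and Male \cite{cm,male}. The bound $h_{p,k,t}$ for one copy
of the channel is taken from Collins and Nechita \cite{cn}.

Computations of this type were later organized into a general theorem on
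block-modified random matrices \cite{anv,nec}, which is applied to a related
ensemble in \cite{llnw}. Its control of the norm still comes from \cite{cm}.
Strong convergence itself now has shorter proofs, notably by the polynomial
method \cite{cgv}, and there are direct proofs of edge bounds for matrices that
are linear in Gaussian variables \cite{cy,bknpw}. These results compare a random
matrix with a free operator. To reach \eqref{eq:goal} that way, one must still
bring $C^\Gamma_{L_n}$ to the required form and find the spectral edge of the
free operator.

Our proof uses no limiting operator. We write the Haar isometry as
$G(G^*G)^{-1/2}$ with $G$ Gaussian, and let $G$ act on vectors $f$ whose entries
are polynomials of low degree in the entries of $G$ and $\bar G$. Integration by
parts splits $Gf$, suitably normalized, into two vectors. Up to small errors, the
first has length $1$ and makes an angle $\arcsin\sqrt s$ with a certain fixed
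subspace, where $s=(k\pm1)/(2k)$. The second has length at most $\sqrt t$, so it
can turn the first by at most $\arcsin\sqrt t$. The sharp constant appears because
\begin{equation}\label{eq:angles}
\varphi^\pm(\sin^2\sigma,\sin^2\theta)=\sin^2(\sigma\pm\theta),
\qquad \sigma,\theta\in[0,\pi/2].
\end{equation}

The closest earlier work is that of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti
and Wang \cite{bknpw}. They bound Gaussian series by splitting them into creation
and annihilation parts on polynomials of low degree. Lemma \ref{lem:split} and
the passage to trace moments below are instances of their technique, proved here
from scratch. A related computation for matrices of $q$-creation operators is due
to Shlyakhtenko \cite{shl}. What we add is the angle argument, which treats the
Haar isometry without linearization and without a variational formula for the
edge. The remaining ingredients are known. The parametrization
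\eqref{eq:angles} and the removal of $(G^*G)^{-1/2}$ by congruence are familiar
from the Jacobi ensemble \cite{joh}. Proposition \ref{prop:additive} is from
\cite{fn}, and Lemma \ref{lem:lower} uses the first few steps of the matrix
reductions of \cite{kn,es}. We include their proofs, so that Theorem
\ref{thm:main} depends on no theorem of random matrix theory.

\subsection{Strong convergence, PPT property and capacity}

Theorem \ref{thm:main} does not require the limit law of $C^\Gamma_{L_n}$.
However, the estimate behind \eqref{eq:goal} excludes all outlying eigenvalues.
Combined with ordinary asymptotic freeness, it gives the strong convergence
theorem and the PPT threshold of \cite{fn}. Their upper bound on the classical
capacity also follows.

\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:additive} bounds the
entropy of tensor powers in terms of the Choi matrix. The heart of the paper is
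Section \ref{sec:norm}, where \eqref{eq:goal} is proved. Section \ref{sec:single}
treats one copy of the channel, and Section \ref{sec:rates} concludes the proof of
Theorem \ref{thm:main}. The further consequences are in Section \ref{sec:further}.

\section{Preliminaries}\label{sec:prelim}

We collect here the elementary facts on entropies and Gaussian variables that
are used later. Throughout, $N=nk$, the trace $\Tr$ is unnormalized, $E_{ab}$ are
matrix units, and $\|\cdot\|$ is the operator norm. Projections are orthogonal,
and $Q^\perp=I-Q$. We write $u\asymp v$ if $u/v$ stays between two positive
constants. No assumption is made on the joint law of the $V_n$ for different $n$.

\subsection{Entropies and channels}\label{sec:entropy}

The entropy $H_p(\rho)$ is non-increasing in $p$, and it is a Schur concave
function of the spectrum of $\rho$. It is also quasi-concave in $\rho$, so
$H_p^{\min}$ is attained at a pure input. On a pure input, the outputs of
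$L^{\otimes r}$ and $(L^C)^{\otimes r}$ are the two marginals of a pure state, and
have the same nonzero eigenvalues. Hence
\begin{equation}\label{eq:complement}
\alpha_p(L^C)=\alpha_p(L).
\end{equation}

\subsection{Gaussian integration by parts}

Let $G=(g_{ia})$ be an $N\times d$ matrix of independent complex Gaussian
variables with density $\pi^{-1}e^{-|z|^2}$. When $d\le N$, unitary invariance
shows that $G(G^*G)^{-1/2}$ is a Haar isometry.

Let $\mathcal P_m$ be the space of polynomials of total degree at most $m$ in the
$g_{ia}$ and $\bar g_{ia}$. Polynomials carry the scalar product
$\langle u,v\rangle=\E[\bar uv]$, with norm $\|\cdot\|_2$. For vectors of
polynomials we sum over the components. Write
$\partial_{ia}=\partial/\partial g_{ia}$ and
$\bar\partial_{ia}=\partial/\partial\bar g_{ia}$. Integration by parts gives
$\E[g_{ia}u]=\E[\bar\partial_{ia}u]$, so the adjoints of these operators are
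\begin{equation}\label{eq:adjoint}
\partial_{ia}^*=g_{ia}-\bar\partial_{ia},\qquad
\bar\partial_{ia}^*=\bar g_{ia}-\partial_{ia}.
\end{equation}

\begin{lemma}
For $u,v\in\mathcal P_m$,
\begin{gather}
\langle\partial_{ia}^*u,\partial_{jb}^*v\rangle
=\delta_{ij}\delta_{ab}\langle u,v\rangle
+\langle\partial_{jb}u,\partial_{ia}v\rangle,\label{eq:ccr}\\
\sum_{i,a}\|\partial_{ia}u\|_2^2\le m\|u\|_2^2.\label{eq:degree}
\end{gather}
\end{lemma}

\begin{proof}
By the product rule,
$\partial_{ia}\partial_{jb}^*=\delta_{ij}\delta_{ab}+\partial_{jb}^*\partial_{ia}$,
which is \eqref{eq:ccr}. Next, the operator
$\sum\partial_{ia}^*\partial_{ia}
=\sum g_{ia}\partial_{ia}-\sum\bar\partial_{ia}\partial_{ia}$
is self-adjoint on $\mathcal P_m$. In the basis of monomials ordered by degree it
is triangular, with diagonal entries in $\{0,\dots,m\}$. Its eigenvalues are
therefore at most $m$, which is \eqref{eq:degree}.
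\end{proof}

\section{An additive bound for the R\'enyi entropies}\label{sec:additive}

In this section we recall the deterministic bound of
\cite[Proposition 4.4]{fn}. Let $L$ be the channel defined as in \eqref{eq:model}
by an isometry $V$. Its partially transposed Choi matrix is
$C_L^\Gamma=\sum_{a,b}L(E_{ab})\otimes E_{ba}$. Let $F$ be the flip operator on
$\C^k\otimes\C^k$.

\begin{proposition}\label{prop:additive}
Up to the order of its two tensor factors, $C_L^\Gamma$ equals
\begin{equation}\label{eq:W}
W_L=(V^*\otimes I_k)(I_n\otimes F)(V\otimes I_k).
\end{equation}
For all $p\in[0,2]$ and $r\ge1$, we have
$H_p^{\min}(L^{\otimes r})\ge-r\log\|C_L^\Gamma\|$.
\end{proposition}

\begin{proof}
For all $X\in\M_d(\C)$ and $Y\in\M_k(\C)$,
\[
\Tr[W_L(X\otimes Y)]=\Tr[F(L(X)\otimes Y)]=\Tr[L(X)Y]
=\Tr[C_L^\Gamma(Y\otimes X)].
\]
This proves the first claim. Taking for $X$ a state and $Y=L(X)$ gives
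$\Tr[L(X)^2]\le\|C_L^\Gamma\|$. Now apply this to $L^{\otimes r}$, whose partially
transposed Choi matrix is $(C_L^\Gamma)^{\otimes r}$ up to the order of the
factors, and use $H_p\ge H_2$.
\end{proof}

\section{The norm of partially transposed random Choi matrices}\label{sec:norm}

We now prove \eqref{eq:goal}. The only property of the flip that matters is that
its spectral projections have scalar partial traces. Accordingly, call a
projection $Q$ on $\C^N\otimes\C^k$ \emph{$s$-balanced} if
\begin{equation}
[\Tr_N\otimes\id_k](Q)=sN\,I_k .
\end{equation}
In that case $Q^\perp$ is $(1-s)$-balanced. We first split the Gaussian matrix in
two, then bound the compression of any balanced projection, and finally
specialize to the flip.

\subsection{Splitting the Gaussian matrix}

Let $\mathcal H_m=\mathcal P_m\otimes\C^d\otimes\C^k$, and write $f_{ax}$ for the
components of $f\in\mathcal H_m$. By \eqref{eq:adjoint},
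$(G\otimes I_k)f=Sf+Tf$, where
\begin{equation}
(Sf)_{ix}=\sum_a\partial_{ia}^*f_{ax},\qquad
(Tf)_{ix}=\sum_a\bar\partial_{ia}f_{ax}.
\end{equation}

\begin{lemma}\label{lem:split}
Let $Q$ be a deterministic $s$-balanced projection. For every $f\in\mathcal H_m$
with $\|f\|_2=1$,
\begin{equation}
\big|\,\|QSf\|_2^2-sN\big|\le km,\qquad \|Tf\|_2^2\le d+km .
\end{equation}
\end{lemma}

\begin{proof}
Write $Q=\sum_{x,z}Q_{xz}\otimes E_{xz}$, so that $\|Q_{xz}\|\le1$ and
$\Tr Q_{xz}=sN\delta_{xz}$. By \eqref{eq:ccr},
\[
\langle Sf,QSf\rangle=sN+\sum_{x,z,a,b}\ \sum_{i,j}(Q_{xz})_{ij}
\langle\partial_{jb}f_{ax},\partial_{ia}f_{bz}\rangle .
\]
The inner sum is $\langle u,Q_{xz}^\top v\rangle$ with
$u=(\partial_{jb}f_{ax})_j$ and $v=(\partial_{ia}f_{bz})_i$, so its modulus is at
most $(\|u\|_2^2+\|v\|_2^2)/2$. By \eqref{eq:degree}, the whole sum has modulus at
most
\[
k\sum_{a,x}\sum_{j,b}\|\partial_{jb}f_{ax}\|_2^2\le km .
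\]
This proves the first estimate, for arbitrary $N$ and $d$.

The adjoint $(T^*h)_{ax}=\sum_i\bar\partial_{ia}^*h_{ix}$ is the operator $S$
associated with the $d\times N$ Gaussian matrix $G^*$. The first estimate, with
$Q=I$, thus gives $\|T^*h\|_2^2\le(d+km)\|h\|_2^2$ whenever $h$ has degree at most
$m$. For $h=Tf$ we obtain
$\|h\|_2^2=\langle f,T^*h\rangle\le\sqrt{d+km}\,\|h\|_2$.
\end{proof}

\subsection{Compressions of balanced projections}

\begin{proposition}\label{prop:upper}
Let $s>0$ with $s+t<1$, let $Q_n$ be deterministic $s$-balanced projections, and
put $X_n=(V_n^*\otimes I_k)Q_n(V_n\otimes I_k)$. Almost surely,
\begin{equation}
\limsup_{n\to\infty}\|X_n\|\le\varphi^+(s,t).
\end{equation}
\end{proposition}

\begin{proof}
Write $s=\sin^2\sigma$ and $t=\sin^2\theta$ with $\sigma,\theta\in(0,\pi/2)$, so
that $\sigma+\theta<\pi/2$. Fix $\omega\in(\sigma+\theta,\pi/2)$ and let
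$\delta=\sin(\omega-\sigma)-\sin\theta>0$. Put $q=\lfloor\sqrt n\rfloor$,
$Q=Q_n$, and
\[
Z=N^{-1/2}\,G\otimes I_k,\qquad M=Z^*(\sin^2\omega\cdot I-Q)Z .
\]

First, we bound $M$ on polynomials. For a unit vector $f\in\mathcal H_{2q}$, write
$Zf=u+w$ with $u=Sf/\sqrt N$ and $w=Tf/\sqrt N$. By Lemma \ref{lem:split},
uniformly in $f$,
\[
\|Qu\|_2=\sin\sigma+o(1),\quad \|Q^\perp u\|_2=\cos\sigma+o(1),\quad
\|w\|_2\le\sin\theta+o(1).
\]
We have $\langle f,Mf\rangle=\xi^2-\eta^2$, where
$\xi=\sin\omega\,\|Q^\perp Zf\|_2$ and $\eta=\cos\omega\,\|QZf\|_2$. By the
triangle and Cauchy--Schwarz inequalities,
\begin{align*}
\xi-\eta&\ge\sin(\omega-\sigma)
-\big(\sin\omega\,\|Q^\perp w\|_2+\cos\omega\,\|Qw\|_2\big)-o(1)\\
&\ge\sin(\omega-\sigma)-\|w\|_2-o(1)\ \ge\ \delta-o(1).
\end{align*}
Also $\xi+\eta\ge\xi-\eta$ and $\xi\le\|Zf\|_2\le1+\sin\theta+o(1)$. Hence, for
large $n$ and all unit vectors $f\in\mathcal H_{2q}$,
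\begin{equation}\label{eq:form}
\delta^2/2\le\langle f,Mf\rangle\le4 .
\end{equation}

Second, we deduce a moment bound for the Hermitian matrix $K=I-M/4$. By
\eqref{eq:form}, multiplication by $K$, compressed to $\mathcal H_{2q}$, has norm
at most $1-\delta^2/8$. The entries of $K$ have degree two, so this compression
acts as $K$ itself on $\mathcal H_{2q-2}$. We apply it $q$ times to each standard
basis vector $e$ of $\C^d\otimes\C^k$, viewed as a constant polynomial, and get
\begin{equation}\label{eq:moment}
\E\Tr K^{2q}=\sum_e\|K^qe\|_2^2\le dk\,(1-\delta^2/8)^{2q}.
\end{equation}

Finally, realize $V_n$ as $G(G^*G)^{-1/2}$. Then
$M=R(\sin^2\omega\cdot I-X_n)R$, where $R=(Z^*Z)^{1/2}$ is almost surely
invertible. If $\|X_n\|\ge\sin^2\omega$, then $M$ has an eigenvalue $\le0$, and so
$\Tr K^{2q}\ge1$. By Markov's inequality, this event has probability at most
\eqref{eq:moment}, which is summable in $n$. Apply the Borel--Cantelli lemma, let
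$\omega\downarrow\sigma+\theta$ along a sequence, and use \eqref{eq:angles}.
\end{proof}

\subsection{Application to the flip}

\begin{corollary}\label{cor:choi}
Almost surely, $\limsup_{n\to\infty}\|C^\Gamma_{L_n}\|\le B_{k,t}$.
\end{corollary}

\begin{proof}
By \eqref{eq:W} the norm is at most $1$, so we may assume $t<(k-1)/(2k)$. The
partial trace of $F$ is $I_k$. Hence the projections $I_n\otimes(I\pm F)/2$ are
$s_\pm$-balanced, where $s_\pm=(k\pm1)/(2k)$, and $s_\pm+t<1$. Their compressions
are $(I\pm W_{L_n})/2$. By Proposition \ref{prop:upper},
\[
\limsup_{n\to\infty}\lambda_{\max}(\pm W_{L_n})\le2\varphi^+(s_\pm,t)-1
=\pm\frac{1-2t}{k}+2\sqrt{\Big(1-\frac1{k^2}\Big)t(1-t)} .
\]
The larger of these two numbers is $B_{k,t}$.
\end{proof}

\section{Minimum output entropy for one copy of the channel}\label{sec:single}

To bound $H_p^{\min}(L_n)$ from above, it is enough to find an output with one
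large eigenvalue. We do so by constructing test vectors for a pair of
projections. A random projection is called \emph{uniform in} a subspace $E$ if
its range is a uniformly distributed subspace of $E$ of given dimension.

\begin{lemma}\label{lem:lower}
Let $P=V_nV_n^*$, $Q=I_n\otimes E_{11}$ and $s=1/k$. Almost surely,
\begin{equation}
\liminf_{n\to\infty}\|PQ\|^2\ge\varphi^+(s,t).
\end{equation}
\end{lemma}

\begin{proof}
We first describe one step of the construction. Let $R$ be uniform of rank $\ell$
in a space $E$ of dimension $D$, with $0<\ell<D$, and let $e\in E$ be a fixed unit
vector. Then $c=e^*Re$ has the law of
\begin{equation}\label{eq:beta}
\frac{|g_1|^2+\dots+|g_\ell|^2}{|g_1|^2+\dots+|g_D|^2},
\end{equation}
where the $g_i$ are independent standard complex Gaussians. The unit vector
$u=Re/\sqrt c$ can be written as $u=\sqrt c\,e+\sqrt{1-c}\,e'$ with a unit vector
$e'\perp e$. The projection $R'=R-uu^*$ has rank $\ell-1$ and vanishes on $u$ and
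$e$, hence on $e'$. Conjugation by a unitary of $E$ fixing $e$ and $e'$ preserves
both $Re$ and the law of $R$. So, conditionally on $(c,e')$, the projection $R'$
is uniform in $E\cap\{e,e'\}^\perp$.

The law of $\|PQ\|$ depends on $Q$ only through its rank $n$. To estimate this
law, we may thus fix a unit vector $e_0$ and take $Q$ uniform in $e_0^\perp$,
independent of $P$. Fix $J\ge1$, let $n$ be large, and set $R_0=P$, $R_1=Q$. For
$j=0,\dots,2J-1$, apply the step above to $(R_j,e_j)$, obtaining
\[
u_j=\sqrt{c_j}\,e_j+\sqrt{1-c_j}\,e_{j+1},\qquad R_{j+2}=R_j-u_ju_j^* .
\]
By induction, $e_0,\dots,e_j$ are orthonormal and, conditionally on them and on
$c_0,\dots,c_{j-1}$, the projections $R_j$ and $R_{j+1}$ are independent and
uniform in $\{e_0,\dots,e_{j-1}\}^\perp$ and $\{e_0,\dots,e_j\}^\perp$,
respectively. Thus $c_j$ has the law \eqref{eq:beta} with $D=N-j$, and with
$\ell=d-j/2$ for even $j$, $\ell=n-(j-1)/2$ for odd $j$. So $c_j$ concentrates at
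$t$ for even $j$ and at $s$ for odd $j$. By Chernoff's bound, any fixed deviation
has probability exponentially small in $n$.

The vectors $v=u_0+u_2+\dots+u_{2J-2}$ and $w=u_1+u_3+\dots+u_{2J-1}$ have length
$\sqrt J$, and satisfy $Pv=v$ and $Qw=w$. Therefore, for every $\varepsilon>0$,
outside an event of exponentially small probability,
\[
\|PQ\|\ge\frac{v^*w}{J}=\frac1J\sum_{j=0}^{2J-2}\sqrt{(1-c_j)c_{j+1}}
\ge\sqrt{s(1-t)}+\frac{J-1}{J}\sqrt{t(1-s)}-\varepsilon .
\]
Apply the Borel--Cantelli lemma, then let $J\to\infty$ with $\varepsilon=1/J$.
\end{proof}

\begin{corollary}\label{cor:single}
Let $t<(k-1)/(2k)$. Almost surely, for every $p\ge0$,
\begin{equation}
\limsup_{n\to\infty}H_p^{\min}(L_n)\le h_{p,k,t}.
\end{equation}
\end{corollary}

\begin{proof}
Since $t+1/k<1$, formula \eqref{eq:angles} shows that $1/k<y<1$. Fix
$z\in(1/k,y)$. The number $\|PQ\|^2=\|QV_n\|^2$ is the maximum of
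$\Tr[E_{11}L_n(\psi\psi^*)]$ over unit vectors $\psi$. By Lemma \ref{lem:lower},
for large $n$ some output has largest eigenvalue $\lambda\ge z$. The sum of its
$j$ largest eigenvalues is at least
\[
\lambda+\frac{j-1}{k-1}(1-\lambda)\ge z+\frac{j-1}{k-1}(1-z).
\]
By Schur concavity,
$H_p^{\min}(L_n)\le H_p\big(z,\frac{1-z}{k-1},\dots,\frac{1-z}{k-1}\big)$ for
large $n$. Let $z\uparrow y$.
\end{proof}

\section{Lower bounds for the additivity rates}\label{sec:rates}

We can now combine the two estimates and compute the behaviour of the constants
for large $k$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Inequality \eqref{eq:main} is trivial for $t\ge(k-1)/(2k)$. Otherwise
$B_{k,t}=2\varphi^+(s_+,t)-1\in(0,1)$. By Proposition \ref{prop:additive} and
Corollary \ref{cor:choi}, almost surely for large $n$ we have
$H_p^{\min}(L_n)\ge-\log\|C_{L_n}^\Gamma\|>0$ and
\[
\alpha_p(L_n)\ge\frac{-\log\|C_{L_n}^\Gamma\|}{H_p^{\min}(L_n)} .
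\]
Corollaries \ref{cor:choi} and \ref{cor:single} now give \eqref{eq:main}. The
statement for $L_n^C$ follows from \eqref{eq:complement}.

For the asymptotics, we use
\begin{align*}
h_{p,k,t}&=\frac1{1-p}\log\big[y^p+(1-y)^p(k-1)^{1-p}\big]&&(p>1),\\
(1-y)\log(k-1)&\le h_{1,k,t}\le h_{p,k,t}\le\log k&&(p\le1).
\end{align*}
If $t<1/2$ is fixed, then $B_{k,t}\to2\sqrt{t(1-t)}$ and $y\to t$. So $h_{p,k,t}$
tends to $\frac p{1-p}\log t$ for $p>1$, and to infinity for $p\le1$. This proves
(1). If $t\asymp k^{-\tau}$, then $B_{k,t}\asymp k^{-1}+k^{-\tau/2}$ and
$y\asymp k^{-1}+k^{-\tau}$. Hence
\[
\frac{-\log B_{k,t}}{\log k}\to\min\Big(\frac\tau2,1\Big),\qquad
\frac{h_{p,k,t}}{\log k}\to
\begin{cases}
\min\big(\frac{p\tau}{p-1},1\big)&\text{if }p>1,\\
1&\text{if }p\le1 .
\end{cases}
\]
Taking the quotient proves (2).
\end{proof}

\section{Strong convergence, PPT threshold and capacity}\label{sec:further}

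The proof of the main theorem is complete. In this last section we show that
Proposition \ref{prop:upper} also replaces strong asymptotic freeness in
\cite[Theorems 5.5 and 10.1]{fn}.

\subsection{Strong convergence}

We use two classical facts, neither of which concerns extreme eigenvalues of
random matrices.
\begin{enumerate}
\item[(a)] Almost surely, $V_nV_n^*$ is asymptotically free from
$I_n\otimes\M_k(\C)$ with respect to the normalized trace. This is a case of
Voiculescu's theorem \cite{voi}, in the almost sure form of
\cite[Section 4.3]{hp}.
\item[(b)] If $\mathsf p,\mathsf q$ are free projections of traces $t,s$, then
$\mathsf{pqp}$ has law $(1-t)\delta_0+t\nu_{s,t}$
\cite[Example 3.6.7]{vdn}, where, with $\varphi^\pm=\varphi^\pm(s,t)$,
\[
t\nu_{s,t}=(t-s)_+\delta_0+(s+t-1)_+\delta_1
+\frac{\sqrt{(\varphi^+-x)(x-\varphi^-)}}{2\pi x(1-x)}
\mathbf 1_{[\varphi^-,\varphi^+]}\,dx .
\]
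\end{enumerate}

\begin{theorem}\label{thm:strong}
Let $s=(k+1)/(2k)$, and let $\mu_{k,t}$ be the image of $\nu_{s,t}$ under
$x\mapsto2x-1$. Almost surely, the empirical eigenvalue distribution of
$C_{L_n}^\Gamma$ converges weakly to $\mu_{k,t}$, and its spectrum converges to
the support of $\mu_{k,t}$ in Hausdorff distance. In particular,
$\|C_{L_n}^\Gamma\|\to B_{k,t}$.
\end{theorem}

\begin{proof}
Put $P=V_nV_n^*\otimes I_k$ and $Q=I_n\otimes(I+F)/2$. We prove the corresponding
statements for $X_n=(I+W_{L_n})/2$ and $\nu_{s,t}$. Note that $X_n$ is unitarily
equivalent to the restriction of $PQP$ to the range of $P$.

First, since $Q$ is $s$-balanced,
$Q-sI=\sum_{x,z}I_n\otimes A_{xz}\otimes E_{xz}$ with fixed traceless matrices
$A_{xz}$. Expanding and using (a), we see that the normalized trace of every
alternating product of $P-tI$ and $Q-sI$ tends to zero. So the projections $P$ and
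$Q$ are asymptotically free, and (b) gives the weak convergence. In particular,
every point of the support is approached by eigenvalues.

Second, we exclude outliers above $\varphi^+(s,t)$. If $s+t<1$, this is
Proposition \ref{prop:upper}. If $s+t=1$, then $\varphi^+(s,t)=1$. If $s+t>1$,
then $1$ belongs to the support, and only eigenvalues $\lambda\in(0,1)$ need to be
considered. Suppose that $Pv=v\ne0$ and $PQv=\lambda v$. Then $w=Qv-\lambda v$ is
nonzero, $Pw=0$, and $Q^\perp w=\lambda w-\lambda(1-\lambda)v$. Thus $\lambda$ is
an eigenvalue of $P^\perp Q^\perp P^\perp$. Proposition \ref{prop:upper}, applied
to the orthogonal complement of the range of $V_n$, gives
\[
\lambda\le\varphi^+(1-s,1-t)+o(1)=\varphi^+(s,t)+o(1).
\]

Finally, the previous paragraph applies equally to the balanced projection
$Q^\perp$, whose compression is $I-X_n$. Since
$1-\varphi^+(1-s,t)=\varphi^-(s,t)$, and $0$ belongs to the support when $t\ge s$,
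this excludes outliers below $\varphi^-(s,t)$.
\end{proof}

\subsection{PPT threshold and classical capacity}

A channel $L$ is called PPT if $C_L^\Gamma\ge0$. We denote its classical capacity
by $\mathcal C_{cl}(L)$.

\begin{corollary}
Let $t_{PPT}=\frac12\big(1-\sqrt{1-k^{-2}}\big)$. Almost surely, for all large
$n$, the channel $L_n$ is PPT if $t<t_{PPT}$, and is not PPT if $t>t_{PPT}$.
Moreover, for every $t$, almost surely
\begin{equation}
\limsup_{n\to\infty}\mathcal C_{cl}(L_n)\le\log k+\log B_{k,t}.
\end{equation}
\end{corollary}

\begin{proof}
Write $(k+1)/(2k)=\sin^2\sigma$ and $t=\sin^2\theta$ with
$\sigma,\theta\in(0,\pi/2)$. By Theorem \ref{thm:strong}, the least eigenvalue of
$C_{L_n}^\Gamma$ tends to $2\sin^2(\sigma-\theta)-1$ if $\theta\le\sigma$, and to
$-1$ otherwise. This limit is positive for $\theta<\sigma-\pi/4$ and negative for
$\theta>\sigma-\pi/4$. The first claim follows, because
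$\sin^2(\sigma-\pi/4)=(1-\sin2\sigma)/2=t_{PPT}$.

By \cite{hol,sw}, $\mathcal C_{cl}(L)=\lim_r\chi(L^{\otimes r})/r$, where the
Holevo quantity satisfies
$\chi(L^{\otimes r})\le r\log k-H_1^{\min}(L^{\otimes r})$. The second claim
follows from Proposition \ref{prop:additive} and Corollary \ref{cor:choi}.
\end{proof}

\end{document}
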